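# A short proof that counterfactual outcomes can be mimicked

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lok proved that the solution of the differential equation of a continuous-time structural nested model has, given the observed past, the same law as the counterfactual outcome. We derive this from the usual uniqueness argument for Lipschitz differential equations, carried out with a distance between conditional laws. No approximating model is needed, and one argument covers both ordinary and survival outcomes.

## 1. Known results and what is new

Let $Y$ be an observed outcome, and let $Y_t$ be the outcome had treatment been switched to a baseline regime at time $t$. A structural nested model specifies the velocity $D_t$ at which the conditional quantiles of $Y_t$ move when the switch is delayed. Robins [7] conjectured that the solution of
$$X_t'=D_t(X_t),\qquad X_\tau=Y \tag{1}$$
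has the same law as $Y_t$ given the history up to time $t$, even when $X_t\ne Y_t$. The discrete-time version is proved in [6]. Lok proved the conjecture [3, 5], and her estimation theory [4] rests on it.

Lok's proof is the only one I know of. It discretizes the history in time and space, and builds a velocity $D^{(n)}$ and a solution $X^{(n)}$ for each discretized history. It proves the result for each $X^{(n)}$, shows that $D^{(n)}\to D$ by martingale convergence, deduces that $X^{(n)}\to X$, and passes to the limit in the conditional laws [5, §§7.5–7.13]. For survival outcomes the construction is repeated with modifications [5, §§B.5–B.13]. (Numbering follows the arXiv version.)

**What is new is the proof.** Both constructions are replaced by Lemma 2 below. The definition of $D$ says that $(Y_t)$ solves (1) in conditional law, and the lemma says that such solutions are unique in conditional law. We obtain Lok's main Theorem 7.5 and its survival versions, Theorems 8.4 and B.7, including their existence and uniqueness statements. The lemma also gives a version without support or density assumptions (Corollary 3).

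The formula $D=-g/f$, its Lipschitz bound, and the survival inequality $D_t(t)\le1$ are due to Lok; they are reproved here. Gronwall estimates in the Kantorovich–Rubinstein distance are a classical tool for transport equations, notably in Dobrushin [2]. Conditional versions of that distance appear in [1]. No result from these papers is assumed. We use only calculus, Picard iteration, dominated convergence and basic properties of conditional distributions.

## 2. The theorem

The treatment and covariate process $Z$ on $[0,\tau]$ is càdlàg with finitely many jumps. As in [5], the null set on which it has infinitely many jumps is disregarded. Put $\mathcal F_t=\sigma(Z(s):s\le t)$. Write $U\sim_t V$ if $U$ and $V$ have the same conditional law given $\mathcal F_t$.

Let $Y$ and $Y_t$, $t\ge0$, be real random variables; times beyond $\tau$ serve only to define $D_\tau$. For $t\le\tau$ and $h\geq0$, fix conditional distribution functions
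$$F_{t,h}(y)=P(Y_{t+h}\le y\mid\mathcal F_t).$$
We treat two cases together. In both, $b$ is a finite constant.

* **Ordinary outcome.** Here $a(t)=a$ is a finite constant and $\zeta=\infty$.
* **Survival outcome.** Here $a(t)=t$, $b\ge\tau$ and $\zeta=Y$, and $Z(t)$ includes the indicator of $\{Y>t\}$.

Assume there are constants $C,\varepsilon>0$ such that, for every $\omega$ and every $t\in[0,\tau]$ with $t<\zeta$, the following hold.

**(H1)** $F_{t,h}(a(t))=0$ and $F_{t,h}(b)=1$ for all $h\ge0$.

**(H2)** The map $(h,y)\mapsto F_{t,h}(y)$ is $C^1$ on $\{h\ge0,\ a(t+h)\le y\le b\}$. Both partial derivatives are bounded there by $C$ in absolute value.

**(H3)** On $[a(t),b]$, the functions $f_t=\partial_yF_{t,0}$ and $g_t=\partial_hF_{t,h}|_{h=0}$ are $C$-Lipschitz, and $f_t\ge\varepsilon$.

**(H4)** If $t<t'\le\tau$ and $Z$ has no jump in $(t,t')$, then $f_s(y)$ and $g_s(y)$ are jointly continuous on $\{t\le s<t',\ a(s)\le y\le b\}$.

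For ordinary outcomes these conditions are contained in Assumptions 7.1–7.4 of [5], with $C$ the largest of the four constants there. For survival outcomes they are contained in Assumption 8.3, and also in Assumptions B.2–B.5, for Lok's versions of $F_{t,h}$, which vanish at $t$ when $Y>t$ [5, §8.1]. Her bounds for $y>t+h$ extend to $y=t+h$ by continuity.

Let $F_{t,h}^{-1}(p)=\inf\{y:F_{t,h}(y)\ge p\}$ for $0<p<1$, with the values $a(t)$ at $p=0$ and $b$ at $p=1$. Define
$$Q_{t,h}=F_{t,h}^{-1}\circ F_{t,0},\qquad D_t(y)=\partial_hQ_{t,h}(y)\big|_{h=0+}.$$
For survival outcomes, following [5], this definition is used when $t<Y$ and $y>t$. One sets $D_t(t)=\lim_{y\downarrow t}D_t(y)$ when $t<Y$, and $D_t(y)=0$ when $y<t$ or $t\ge Y$.

A *solution* of (1) is a continuous function that has the stated final value and satisfies the differential equation outside a finite set of times.

**Theorem 1 (Lok).** *Under (H1)–(H4), $D$ exists, and (1) has exactly one solution $X$ for every $\omega$. Suppose also that $Y\sim_\tau Y_\tau$ and, in the survival case, that $Y_t=Y$ on $\{Y\le t\}$ for each $t$. Then*
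$$X_t\sim_tY_t\qquad\text{for all }t\in[0,\tau].$$

The last two hypotheses are Lok's consistency Assumption 4.1 and part of her Assumption 8.1.

## 3. Uniqueness in conditional law

In this section $(\mathcal F_t)$ can be any filtration. Call a random field $v_t(y)$ *admissible* if each $v_t(y)$ is $\mathcal F_t$-measurable and there are constants $K,L$ such that, always,
$$|v_t(y)|\le K,\qquad |v_t(y)-v_t(z)|\le L|y-z|.$$

Say that a family of random variables $(U_t)$ *follows* $v$ if, for $0\le t<t+h\le\tau$, there are random variables $U_{t,h}\sim_tU_{t+h}$ such that
$$|U_{t,h}-U_t|\le Kh\quad\text{a.s.},\qquad \lim_{h\downarrow0}\frac{U_{t,h}-U_t}{h}=v_t(U_t)\quad\text{a.s.} \tag{2}$$
Nothing is assumed about the paths of $U$, and $U_t$ need not be $\mathcal F_t$-measurable.

**Lemma 2.** *If $(X_t)$ and $(Y_t)$ follow the same admissible field $v$, and $X_\tau\sim_\tau Y_\tau$, then $X_t\sim_tY_t$ for all $t\in[0,\tau]$.*

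*Proof.* Define
$$d_t(U,V)=\sup_\varphi\,|E\varphi(U)-E\varphi(V)|\in[0,\infty],$$
where $\varphi(y)=\varphi(\omega,y)$ ranges over bounded functions that are $\mathcal F_t$-measurable in $\omega$ and $1$-Lipschitz in $y$. Such functions are jointly measurable. Clearly $d_t$ is symmetric and satisfies the triangle inequality. It has three further properties.

(a) $d_t(U,V)\le d_{t+h}(U,V)\le E|U-V|$. The first inequality holds because the class of test functions grows with $t$.

(b) $d_t(T(U),T(V))\le\lambda\,d_t(U,V)$ if $T$ is an $\mathcal F_t$-measurable random $\lambda$-Lipschitz map, $\lambda>0$. Indeed, $\lambda^{-1}\varphi\circ T$ is a test function whenever $\varphi$ is.

(c) $d_t(U,V)=0$ if and only if $U\sim_tV$. For "if", use $E\varphi(U)=E\int\varphi(y)\,P(U\in dy\mid\mathcal F_t)$. For "only if", take $\varphi=1_A\psi$ with $A\in\mathcal F_t$ and $\psi$ nonrandom, and recall that bounded Lipschitz functions determine a finite measure.

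Fix $t$ and $h$, and consider the backward Euler step $T(y)=y-hv_t(y)$. It is $\mathcal F_t$-measurable and Lipschitz with constant $1+Lh\le e^{Lh}$. If $(U_t)$ follows $v$, then (a)–(c) give
$$d_t\big(U_t,T(U_{t+h})\big)=d_t\big(U_t,T(U_{t,h})\big)\le h\,E\left|\frac{U_{t,h}-U_t}{h}-v_t(U_{t,h})\right|.$$
The right side is at most $2Kh$. For fixed $t$ it is $o(h)$, by (2) and dominated convergence. Also, by (b) and (a),
$$d_t\big(T(X_{t+h}),T(Y_{t+h})\big)\le e^{Lh}\,d_{t+h}(X_{t+h},Y_{t+h}).$$
The triangle inequality now shows that $W(t)=e^{Lt}d_t(X_t,Y_t)$ satisfies
$$W(t)\le W(t+h)+r(t,h), \tag{3}$$
where $0\le r(t,h)\le4Ke^{L\tau}h$, and $r(t,h)=o(h)$ for each fixed $t$.

Fix $s\in[0,\tau]$ and $\delta>0$. The set
$$S=\{t\in[s,\tau]:W(s)\le W(t)+\delta(t-s)\}$$
contains $s$. Let $u=\sup S$. Applying (3) with $t+h=u$, letting $t\uparrow u$ within $S$, and using the uniform bound on $r$, we get $u\in S$. If $u<\tau$, then $r(u,h)\le\delta h$ for small $h$, so $u+h\in S$, which is impossible. Hence $\tau\in S$.

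Since $W(\tau)=0$, this gives $W(s)\le\delta\tau$. Let $\delta\downarrow0$ and apply (c). ∎

## 4. Proof of Theorem 1

### Step 1. The quantile velocity

Fix $\omega$ and $t<\zeta$, and write $F_h=F_{t,h}$. Then
$$|F_h(y)-F_0(y)|\le2Ch\qquad\text{for all }y\in\mathbb R. \tag{4}$$
For $y\ge a(t+h)$, (H1) and (H2) give the bound $Ch$. For smaller $y$, monotonicity therefore puts both values in $[0,F_0(a(t+h))+Ch]\subset[0,2Ch]$.

Let $a(t)<y<b$ and $q=Q_{t,h}(y)\in[a(t),b]$. By the definition of a quantile, $F_h(q-)\le F_0(y)\le F_h(q)$. Since $F_0$ is continuous, (4) and (H3) give
$$\varepsilon|q-y|\le|F_0(q)-F_0(y)|\le2Ch.$$
Thus, with $K=2C/\varepsilon$,
$$|Q_{t,h}(y)-y|\le Kh. \tag{5}$$
For small $h$ we then have $a(t+h)<q<b$, so $F_h$ is continuous at $q$. By (H2) and (5),
$$0=F_h(q)-F_0(y)=h\,g_t(y)+(q-y)f_t(y)+o(h).$$
So $D_t(y)$ exists, and
$$D_t(y)=-g_t(y)/f_t(y). \tag{6}$$

Formula (6) also holds at the endpoints. By (H1), $D_t=0$ on $[b,\infty)$ and $g_t(b)=0$. In the ordinary case, likewise, $D_t=0$ on $(-\infty,a]$ and $g_t(a)=0$. In the survival case, the limit defining $D_t(t)$ exists and satisfies (6) by continuity. Hence $D$ exists everywhere.

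### Step 2. The differential equation

For $t<\zeta$ put $v_t(y)=D_t(\pi_ty)$, where $\pi_ty$ is the point of $[a(t),b]$ nearest to $y$. For $t\ge\zeta$ put $v_t=0$. In the ordinary case $v=D$. In the survival case the two fields can differ only where $y<t<Y$, and Step 4 will show that this does not affect the solutions.

The field $v$ is admissible. By (6), (H2) and (H3), it is bounded by $K$ and Lipschitz with constant $L=C/\varepsilon+C^2/\varepsilon^2$. It is $\mathcal F_t$-measurable because $\{t<\zeta\}\in\mathcal F_t$ and $f_t,g_t$ are obtained as limits of $\mathcal F_t$-measurable difference quotients. By (H4), $v$ is also jointly continuous on $[t,t')\times\mathbb R$ whenever $Z$ has no jump in $(t,t')$.

For each $\omega$, Picard iteration started at the constant $Y$ converges uniformly to the unique continuous solution of
$$X_t=Y-\int_t^\tau v_s(X_s)\,ds. \tag{7}$$
All the integrands are bounded and right-continuous, so the integrals are limits of right-endpoint Riemann sums. Hence the iterates, and $X_t$, are measurable in $\omega$.

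For any continuous path, the integrand in (7) is continuous away from the jumps of $Z$. So (7) is equivalent to (1) with $v$ in place of $D$. Moreover, $X$ is $K$-Lipschitz and has right derivative $v_t(X_t)$ at every $t<\tau$. Therefore $(X_t)$ follows $v$, with $X_{t,h}=X_{t+h}$.

### Step 3. The counterfactuals follow the same field

Now assume the two consistency hypotheses. Put
$$Y_{t,h}=\begin{cases}Q_{t,h}(Y_t)&\text{if }t<\zeta,\\ Y_t&\text{if }t\ge\zeta.\end{cases}$$

On $\{t<\zeta\}$ the function $F_{t,0}$ is continuous, so $F_{t,0}(Y_t)$ is uniform on $(0,1)$ given $\mathcal F_t$. On this event, therefore, $a(t)<Y_t<b$ almost surely, and
$$P(Y_{t,h}\le z\mid\mathcal F_t)=P\big(F_{t,0}(Y_t)\le F_{t,h}(z)\mid\mathcal F_t\big)=F_{t,h}(z).$$
Condition (2) holds there by (5) and the definition of $D$.

On $\{t\ge\zeta\}$ we have $Y_{t,h}=Y_t=Y=Y_{t+h}$ and $v_t=0$.

Thus $(Y_t)$ follows $v$. Since $X_\tau=Y\sim_\tau Y_\tau$, Lemma 2 gives $X_t\sim_tY_t$ for all $t$. This completes the proof for ordinary outcomes.

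### Step 4. Survival outcomes: $v$ and $D$ have the same solutions

This step does not use the consistency hypotheses. For $t<Y$, (H1) and (H2) give
$$0\le F_{t,h}(t+h)-F_{t,0}(t)=h\big(g_t(t)+f_t(t)\big)+o(h).$$
So $D_t(t)\le1$ by (6). Consequently both $v_t(y)$ and $D_t(y)$ are at most $1$ wherever $y<t$.

Let $x$ solve (1) with either field, and suppose that $x_s<s<Y$ for some $s\le\tau$. The continuous function $x_t-t$ is nonincreasing on every interval where it is negative. It therefore stays negative on $[s,\tau]$. But both fields vanish for $t\ge Y$, so at $u=\min(Y,\tau)\ge s$ we have $x_u=Y\ge u$. This is a contradiction.

No solution of either equation enters the region where the fields can differ. The two equations therefore have the same solutions, and $X$ is the unique solution of (1). ∎

## 5. A version without support conditions

Lok asks whether her support conditions can be weakened, and suggests bounds on quantile displacements as a possible substitute [5, §10]. Lemma 2 gives such a result when the regularity is imposed directly on the velocity.

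**Corollary 3.** *Let $(\mathcal F_t)$ be any filtration, and let $v$ be admissible and right-continuous in $t$. Suppose that $Y\sim_\tau Y_\tau$ and that, for $0\le t<t+h\le\tau$, almost surely:*

1. *$F_{t,0}$ is continuous;*
2. *$|Q_{t,h}(Y_t)-Y_t|\le Kh$;*
3. *$D_t(Y_t)$ exists and equals $v_t(Y_t)$.*

*Then the unique continuous solution of (7) satisfies $X_t\sim_tY_t$ for all $t\in[0,\tau]$.*

*Proof.* The construction of the solution of (7) in Step 2, and the verification that it follows $v$, used only admissibility and right-continuity. By condition 1, $F_{t,0}(Y_t)$ is conditionally uniform on $(0,1)$. Hence $Q_{t,h}(Y_t)$ is almost surely defined without any endpoint convention, $Q_{t,0}(Y_t)=Y_t$ almost surely, and $Q_{t,h}(Y_t)\sim_tY_{t+h}$. By conditions 2 and 3, $(Y_t)$ follows $v$. Apply Lemma 2. ∎

The supports may now be unbounded and may depend on the history. The corollary also allows location-shift fields such as $-\psi\,1\{\text{untreated at }t\}$, used in the simulation study of [5, §9]. For $\psi\neq0$, Theorem 1 excludes these, because its hypotheses force $D_t(y)\to0$ as $y\uparrow b$.
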